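\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{\overline{z}}
\DeclareMathOperator{\id}{id_2}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\begin{document}

\title[A short proof of regularity for prescribed vertical mean curvature]{A short proof of regularity for the planar prescribed vertical mean curvature system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hirsch, Mooney and Tione: a two-dimensional Lipschitz graph of any codimension whose vertical mean curvature lies in $L^r$, $r>2$, is of class $W^{2,r}_{\loc}$. Once isothermal coordinates are chosen, the only elliptic theory needed is that of the operator $\partial_{\zb}$.
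\end{abstract}

\maketitle

\section{Introduction}

Let $B_1\subset\R^2$ be the unit disk, let $u=(u^1,\dots,u^n):B_1\to\R^n$ be Lipschitz, and let $g_{ij}=\delta_{ij}+\partial_iu\cdot\partial_ju$ be the metric of its graph. This note concerns distributional solutions of the \emph{prescribed vertical mean curvature system}
\begin{equation}\label{outer}
\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_ju^l\big)=\sqrt{\det g}\,f^l,\quad l=1,\dots,n.
\end{equation}
For a smooth graph, \eqref{outer} fixes the last $n$ components of the mean curvature vector. Since that vector is normal to the graph, the other two components are then given by
\begin{equation}\label{inner}
\partial_i\big(\sqrt{\det g}\,g^{ij}\big)=-\sqrt{\det g}\,f\cdot\partial_ju,\quad j=1,2.
\end{equation}

\medskip

For a Lipschitz graph it is not evident that \eqref{inner} follows from \eqref{outer}, and without \eqref{inner} the regularity theory of varifolds does not apply. When $f=0$, the implication was conjectured in every dimension by H.~B.~Lawson and R.~Osserman \cite[Conjecture 2.1]{LO}. Ellipticity alone gives no regularity: S.~M\"uller and V.~\v{S}ver\'ak \cite{MS} and L.~Sz\'ekelyhidi \cite{SZ} constructed nowhere $C^1$ Lipschitz critical points of quasiconvex and polyconvex energies in the plane. J.~Hirsch, C.~Mooney and R.~Tione settled the planar conjecture in \cite{HMT1}, and then obtained the following extension \cite[Theorem 1.2]{HMT2}. Our purpose is to give a simpler proof of it.

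\begin{Teo}\label{thm:main}
Let $n\ge1$, $2<r<\infty$ and $f\in L^r(B_1,\R^n)$. Every Lipschitz solution $u$ of \eqref{outer} belongs to $W^{2,r}_{\loc}(B_1,\R^n)$. Consequently $u\in C^{1,1-2/r}_{\loc}(B_1,\R^n)$, and \eqref{inner} holds.
\end{Teo}

As for the Laplacian, $r$ has to be finite: the scalar function $u=x_1x_2\log|x|$ solves \eqref{outer} with bounded $f$, and its second derivatives are unbounded near the origin.

\medskip

Let us outline the argument. We keep the plan of \cite{HMT2}: parametrize the graph conformally by $(\psi,v)$, where $\psi$ is quasiconformal and $v=u\circ\psi$, show that $\psi$ and $v$ are regular, and show that $\psi$ has no critical points. We carry it out in terms of $a=\psi_z$, $b=\overline{\psi_{\zb}}$ and $w=v_z$, for which conformality and quasiconformality read
\[
ab=-w\cdot w,\qquad |b|\le k|a|,\quad k<1.
\]
There are three simplifications.
\begin{enumerate}
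\item These relations give $|b|\le|w|$ pointwise. Integrability therefore passes from $Dv$ to $D\psi$ without differentiating anything. This replaces the iteration in fractional Sobolev spaces of \cite[Theorem 5.1]{HMT2}.
\item A single difference quotient estimate then leads to $|\Delta\psi|\le C|\Delta v|$, which puts both $\psi$ and $v$ in $W^{2,r}_{\loc}$, with the final exponent. This removes the use of Gehring's lemma in \cite[Corollary 5.2]{HMT2}, as well as the $L^p$ theory of Legendre--Hadamard systems used in \cite[Section 3]{HMT2} to pass from $C^1$ to $W^{2,r}_{\loc}$.
\item The one function $a$ controls the whole differential of $(\psi,v)$, and it solves a \emph{scalar} equation $a_{\zb}=\gamma a$ with $\gamma\in L^r_{\loc}$. An integrating factor makes it holomorphic. This replaces the extension of the Hartman--Wintner theorem proved in \cite[Appendix A]{HMT2}.
\end{enumerate}

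\begin{rem}
No result of \cite{HMT1,HMT2} is assumed below, but several ideas come from these and other works. Step 1 of the proof is taken from \cite[Lemma 4.1]{HMT1} and \cite[Section 3]{HMT2}. The device of bounding $|\psi_{\zb}|^2$ by the Hopf product $|\psi_z\overline{\psi_{\zb}}|$ and iterating the Calder\'on--Zygmund estimate was used for inner-variational equations by T.~Iwaniec, L.~V.~Kovalev and J.~Onninen \cite[Section 2.2]{IKO}. Inequality \eqref{twopoint} is a form of the ellipticity of the Hopf differential in \cite[Lemma 4.1]{HMT2}, see also the earlier work of F.~H\'elein \cite{HEL}. We use it in the way that is customary for nonlinear Beltrami equations, compare \cite[Proposition 2.1]{ACFJK}. The integrating factor is the similarity principle of T.~Carleman, L.~Bers and I.~N.~Vekua \cite[Chapter III]{VEK}, and the winding number count that follows it is a shortened version of the degree argument in \cite[Section 3]{HMT2}.
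\end{rem}

Section \ref{s:prel} fixes the notation and states the classical facts that we use. Section \ref{s:proof} proves Theorem \ref{thm:main} with the help of two lemmas, which are established in Section \ref{s:aux}.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Notation}
We identify $\R^2$ with $\C$ and sum over repeated indices. For $w,w'\in\C^n$ we write $w\cdot w'\doteq\sum_lw_lw'_l$, without conjugation. Vectors and matrices carry the Euclidean norm, so $|w\cdot w'|\le|w||w'|$. The scalar product of real matrices is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_p$ is the $L^p$ norm. Targets of function spaces are omitted when they are clear.

\subsection{The area functional}\label{s:area}
Set
\[
P\doteq\sqrt{\det g}\,Du\,g^{-1}\in L^\infty(B_1),\qquad h\doteq\sqrt{\det g}\,f\in L^r(B_1).
\]
Then \eqref{outer} says that $\partial_iP^l_i=h^l$. By density,
\begin{equation}\label{weak}
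\int_{B_1}\langle P,D\zeta\rangle=-\int_{B_1}h\cdot\zeta\quad\text{for all }\zeta\in W^{1,2}(B_1,\R^n)\text{ with compact support.}
\end{equation}
If the Lipschitz solution $u$ is known to be in $W^{2,r}_{\loc}$, then \eqref{inner} follows from the product rule. Indeed,
\[
\sqrt{\det g}\,g^{ij}=\sqrt{\det g}\,\delta_{ij}-P^l_i\partial_ju^l\quad\text{and}\quad\partial_j\sqrt{\det g}=P^l_i\partial_{ij}u^l,
\]
so that $\partial_i(\sqrt{\det g}\,g^{ij})=-(\partial_iP^l_i)\partial_ju^l=-h\cdot\partial_ju$.

\subsection{Complex derivatives}
We write $F_z\doteq\frac12(\partial_1F-i\partial_2F)$ and $F_{\zb}\doteq\frac12(\partial_1F+i\partial_2F)$. Thus $4F_{z\zb}=\Delta F$, and $\det DF=|F_z|^2-|F_{\zb}|^2$ when $F$ is $\C$-valued. Integration by parts and density give
\begin{equation}\label{isometry}
\|F_z\|_2=\|F_{\zb}\|_2\quad\text{for all }F\in W^{1,2}(\C)\text{ with compact support.}
\end{equation}
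The next statement combines Weyl's lemma with the Calder\'on--Zygmund estimate for the Cauchy transform, see \cite[Chapter 4]{AIM}.

\begin{Teo}\label{thm:dbar}
Let $1<q<\infty$ and let $U\subset\C$ be open.
\begin{enumerate}
\item\label{d1} If $F\in L^1_{\loc}(U)$ and $F_{\zb}\in L^q_{\loc}(U)$, then $F\in W^{1,q}_{\loc}(U)$. If $F_{\zb}=0$, then $F$ is holomorphic.
\item\label{d2} For every compactly supported $\gamma\in L^q(\C)$ there is $\omega\in W^{1,q}_{\loc}(\C)$ with $\omega_{\zb}=\gamma$.
\end{enumerate}
\end{Teo}

\subsection{Quasiconformal mappings}
We need isothermal coordinates for a measurable metric, in the following form.

\begin{Teo}\label{thm:qc}
Let $g$ be a measurable field of symmetric matrices on $B_1$ with $\id\le g\le\Lambda\id$ for some constant $\Lambda$. There are $k\in(0,1)$, $p_0>2$ and a homeomorphism $\psi$ of $\C$ onto itself such that, with $U\doteq\psi^{-1}(B_1)$:
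\begin{enumerate}
\item\label{q1} $\psi\in W^{1,p_0}_{\loc}(\C)$, and a.e.\ we have $|\psi_{\zb}|\le k|\psi_z|$ and $J\doteq\det D\psi>0$;
\item\label{q2} $\psi$ and $\psi^{-1}$ preserve null sets, and $\int_U(F\circ\psi)J=\int_{B_1}F$ for all $F\in L^1(B_1)$;
\item\label{q3} a continuous $F$ is in $W^{1,2}_{\loc}(B_1)$ if and only if $F\circ\psi\in W^{1,2}_{\loc}(U)$, and then $D(F\circ\psi)=(DF\circ\psi)D\psi$ a.e.;
\item\label{q4} $D\psi^T(g\circ\psi)D\psi=\lambda\id$ a.e.\ in $U$, where $\lambda\doteq J\sqrt{\det (g\circ\psi)}$.
\end{enumerate}
\end{Teo}

Here $\psi$ is the inverse of a quasiconformal solution of the Beltrami equation associated with $g$, extended by $\id$ outside $B_1$. For its existence and for \eqref{q4}, see \cite[Theorems 5.3.4 and 10.1.1]{AIM}. Properties \eqref{q1}--\eqref{q3} hold for every quasiconformal map of the plane, see \cite[Chapters 3 and 5]{AIM} or \cite{BI}.

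\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

By Section \ref{s:area} and Morrey's embedding, only the assertion $u\in W^{2,r}_{\loc}$ requires proof. Apply Theorem \ref{thm:qc} to $g=\id+Du^TDu$, and define on $U$
\[
v\doteq u\circ\psi,\qquad a\doteq\psi_z,\qquad b\doteq\overline{\psi_{\zb}}=(\overline\psi)_z,\qquad w\doteq v_z.
\]
The functions $a,b,w$ are in $L^2_{\loc}(U)$. Since $J=|a|^2-|b|^2$, we have $a\ne0$ a.e.

\medskip

\fbox{Step 1: the system for $a$, $b$ and $w$.} Let $L\doteq\|Du\|_\infty$ and $\theta\doteq2-\frac2r$. As $r>2$, we have $1<\theta<2$. We claim that there is $H\in L^r(U)$ such that, a.e.\ in $U$,
\begin{gather}
|b|\le k|a|,\qquad |w|\le L|a|,\qquad ab=-w\cdot w,\label{alg}\\
|w_{\zb}|\le H|a|^\theta.\label{pde}
\end{gather}
The first inequality in \eqref{alg} is Theorem \ref{thm:qc}\eqref{q1}. The second follows from $w=(u_z\circ\psi)a+(u_{\zb}\circ\psi)b$ and $|u_z|=|u_{\zb}|\le L/2$. By Theorem \ref{thm:qc}\eqref{q4}, the map $X\doteq(\psi^1,\psi^2,v):U\to\R^{2+n}$ satisfies $DX^TDX=\lambda\id$. Hence
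\[
0=X_z\cdot X_z=(\psi^1_z+i\psi^2_z)(\psi^1_z-i\psi^2_z)+w\cdot w=ab+w\cdot w,
\]
which completes the proof of \eqref{alg}.

For \eqref{pde}, take $\eta\in C^\infty_c(U,\R^n)$. The map $\zeta\doteq\eta\circ\psi^{-1}$ is admissible in \eqref{weak} by Theorem \ref{thm:qc}\eqref{q3}. Theorem \ref{thm:qc}\eqref{q4} can be rewritten as $D\psi D\psi^T=\lambda\,g^{-1}\circ\psi$, so the chain rule gives $\langle Dv,D\eta\rangle=J\,\langle P,D\zeta\rangle\circ\psi$. Changing variables twice,
\[
\int_U\langle Dv,D\eta\rangle=\int_{B_1}\langle P,D\zeta\rangle\overset{\eqref{weak}}{=}-\int_{B_1}h\cdot\zeta=-\int_UJ\,(h\circ\psi)\cdot\eta.
\]
Thus $4w_{\zb}=\Delta v=J\,h\circ\psi$ in distributions. The function $H\doteq J^{1/r}|h\circ\psi|$ is in $L^r(U)$ by Theorem \ref{thm:qc}\eqref{q2}, and $|w_{\zb}|\le HJ^{1-1/r}\le H|a|^\theta$.

\medskip

\fbox{Step 2: $w\in W^{1,q}_{\loc}(U)$ for some $q>2$.} From \eqref{alg} we get $|b|^2\le|ab|\le|w|^2$, that is,
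\begin{equation}\label{key}
|\psi_{\zb}|\le|w|\quad\text{a.e.\ in }U.
\end{equation}
Suppose that $a\in L^p_{\loc}(U)$, where $\frac1p=\frac12-\delta$ and $0<\delta<\frac12$. By \eqref{pde}, H\"older's inequality and Theorem \ref{thm:dbar}\eqref{d1},
\[
w\in W^{1,q}_{\loc}(U),\quad\text{where }\ \frac1q=\frac1r+\frac\theta p=1-\theta\delta\in(0,1).
\]
If $\theta\delta>\frac12$, then $q>2$ and we are done. If $\theta\delta<\frac12$, Sobolev's embedding gives $w\in L^s_{\loc}(U)$ with $\frac1s=\frac12-\theta\delta$. Then $\psi_{\zb}\in L^s_{\loc}(U)$ by \eqref{key}, and so $a\in L^s_{\loc}(U)$ by Theorem \ref{thm:dbar}\eqref{d1}. This is our assumption again, with $\theta\delta$ in place of $\delta$.

By Theorem \ref{thm:qc}\eqref{q1}, the assumption holds for all small $\delta>0$. We start from one with $\theta^j\delta\ne\frac12$ for every integer $j$. Since $\theta>1$, we reach the first case after finitely many repetitions.

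\medskip

\fbox{Step 3: $\psi,v\in W^{2,r}_{\loc}(U)$.} We now know that $w\in W^{1,2}_{\loc}(U)$. Lemma \ref{lem:diff} below shows that the identity $ab=-w\cdot w$ may then be differentiated, and yields
\begin{equation}\label{lap}
|a_{\zb}|=|b_{\zb}|\le C|w_{\zb}|\overset{\eqref{pde}}{\le}CH|a|^\theta\quad\text{a.e.\ in }U,\qquad C=\frac{2L}{1-k}.
\end{equation}
By the first inequality and Step 2, $a_{\zb}\in L^q_{\loc}(U)$ with $q>2$. Hence $a\in W^{1,q}_{\loc}(U)$, and $a$ is locally bounded. The right-hand side of \eqref{pde} is therefore in $L^r_{\loc}(U)$, and \eqref{pde}, \eqref{lap} and Theorem \ref{thm:dbar}\eqref{d1} give $a,b,w\in W^{1,r}_{\loc}(U)$. As $v$ is $\R^n$-valued, $v_{\zb}=\overline w$. Thus $\psi,v\in W^{2,r}_{\loc}(U)\subset C^1(U)$.

\medskip

\fbox{Step 4: return to $u$.} By \eqref{lap}, $|a_{\zb}/a|\le CH|a|^{\theta-1}$ a.e., and this is in $L^r_{\loc}(U)$ because $\theta>1$. Lemma \ref{lem:zero} below then shows that $a$ has no zeros in $U$. Consequently $J\ge(1-k^2)|a|^2>0$ everywhere in $U$, so $\psi:U\to B_1$ is a $C^1$ diffeomorphism and
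\[
Du=\big(Dv\,(D\psi)^{-1}\big)\circ\psi^{-1}.
\]
The matrix field $Dv\,(D\psi)^{-1}$ is in $W^{1,r}_{\loc}(U)$, since $Dv$ and $D\psi$ are continuous and of class $W^{1,r}_{\loc}$, and $J$ is locally bounded away from zero. Composition with a $C^1$ diffeomorphism preserves $W^{1,r}_{\loc}$. Hence $u\in W^{2,r}_{\loc}(B_1,\R^n)$. \qed

\section{Auxiliary results}\label{s:aux}

It remains to prove the two lemmas used in Steps 3 and 4. In both, $U\subset\C$ is open, $0<k<1$, $a\doteq\psi_z$ and $b\doteq\overline{\psi_{\zb}}$.

\begin{lemma}\label{lem:diff}
Let $\psi\in W^{1,2}_{\loc}(U,\C)$ and $w\in W^{1,2}_{\loc}(U,\C^n)$. Assume that $a\ne0$ and \eqref{alg} hold a.e.\ in $U$. Then $a,b\in W^{1,2}_{\loc}(U)$ and
\[
|a_{\zb}|=|b_{\zb}|\le\frac{2L}{1-k}|w_{\zb}|\quad\text{a.e.\ in }U.
\]
\end{lemma}

\begin{proof}
Let $(a,b,w)$ and $(a',b',w')$ be the values at two points where the assumptions hold. We claim that
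\begin{equation}\label{twopoint}
|b-b'|\le k|a-a'|+2L|w-w'|.
\end{equation}
We may label the points so that $|a'|\le|a|$. Subtracting $a'b'=-w'\cdot w'$ from $ab=-w\cdot w$ gives
\[
a(b-b')=-b'(a-a')-(w+w')\cdot(w-w').
\]
Here $|b'|\le k|a|$ and $|w+w'|\le2L|a|$, so \eqref{twopoint} follows on dividing by $|a|$.

Fix a real $\eta\in C^\infty_c(U)$. For $\xi\in\C$ with $|\xi|<\frac12\dist(\spt\eta,\partial U)$, write $\tau F\doteq F(\cdot+\xi)-F$. Applying \eqref{isometry} to $\eta\,\tau\psi$, we find
\[
\|\eta\,\tau a\|_2\le\|\eta\,\tau b\|_2+\big\||D\eta|\,\tau\psi\big\|_2\overset{\eqref{twopoint}}{\le}k\|\eta\,\tau a\|_2+2L\|\eta\,\tau w\|_2+\big\||D\eta|\,\tau\psi\big\|_2.
\]
The last two terms are $O(|\xi|)$ because $w,\psi\in W^{1,2}_{\loc}(U)$. Since $k<1$, we obtain $\|\eta\,\tau a\|_2=O(|\xi|)$, and then $\|\eta\,\tau b\|_2=O(|\xi|)$ by \eqref{twopoint}. Thus $a,b\in W^{1,2}_{\loc}(U)$.

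The product rule now applies to $ab=-w\cdot w$ and gives $ab_{\zb}+ba_{\zb}=-2w\cdot w_{\zb}$ a.e. Moreover $|a_{\zb}|=|b_{\zb}|$, as $4a_{\zb}=\Delta\psi$ and $4b_{\zb}=\Delta\overline\psi$. Therefore, by \eqref{alg},
\[
(1-k)|a||a_{\zb}|\le|ab_{\zb}+ba_{\zb}|\le2L|a||w_{\zb}|\quad\text{a.e.\ in }U,
\]
and we divide by $(1-k)|a|$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\psi$ be a homeomorphism of $\C$ onto itself with $\psi\in W^{2,r}_{\loc}(U)$, $2<r<\infty$. Assume that $|\psi_{\zb}|\le k|a|$ in $U$, that $a\ne0$ a.e.\ in $U$, and that $\gamma\doteq a_{\zb}/a\in L^r_{\loc}(U)$. Then $a$ has no zeros in $U$.
\end{lemma}

\begin{proof}
After translations, it suffices to show that $a(0)\ne0$ when $0\in U$ and $\psi(0)=0$. Let $B\Subset U$ be a disk centered at $0$. By Theorem \ref{thm:dbar}\eqref{d2} there is $\omega\in W^{1,r}(B)$ with $\omega_{\zb}=\gamma$ in $B$, and $\omega$ is continuous because $r>2$. We have
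\[
(e^{-\omega}a)_{\zb}=e^{-\omega}(a_{\zb}-\gamma a)=0,
\]
so $e^{-\omega}a$ is holomorphic in $B$. It is not identically zero. Hence $a(z)=cz^N+o(|z|^N)$ as $z\to0$, for some $c\ne0$ and some integer $N\ge0$. We must show that $N=0$.

Fix $k'\in(k,1)$. Since $|\psi_{\zb}|\le k|a|$, there is $\rho>0$ such that
\[
|a(z)-cz^N|+|\psi_{\zb}(z)|\le k'|c||z|^N\quad\text{for }|z|\le\rho.
\]
As $\psi\in C^1(U)$, we may integrate along the segment from $0$ to $z$. For $|z|=\rho$ this gives
\[
\left|\psi(z)-\frac{cz^{N+1}}{N+1}\right|=\left|\int_0^1\Big(z\big[a(tz)-c(tz)^N\big]+\zb\,\psi_{\zb}(tz)\Big)dt\right|\le k'\left|\frac{cz^{N+1}}{N+1}\right|.
\]
On the circle $|z|=\rho$, the linear homotopy between $\psi(z)$ and $cz^{N+1}/(N+1)$ thus avoids the origin. So the loop $t\mapsto\psi(\rho e^{it})$ winds $N+1$ times around $0$. On the other hand, $\psi$ restricts to a homeomorphism of $\C\setminus\{0\}$, so it sends a generator of $\pi_1(\C\setminus\{0\})\cong\mathbb Z$ to a generator. The winding number is therefore $\pm1$, which forces $N=0$.
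\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFJK} K.~Astala, A.~Clop, D.~Faraco, J.~J\"a\"askel\"ainen and A.~Koski, \emph{Nonlinear Beltrami operators, Schauder estimates and bounds for the Jacobian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1543--1559. arXiv:1511.08370.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Mathematical Series 48, Princeton University Press, 2009.

\bibitem{BI} B.~Bojarski and T.~Iwaniec, \emph{Analytical foundations of the theory of quasiconformal mappings in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{8} (1983), 257--324.

\bibitem{HEL} F.~H\'elein, \emph{Hom\'eomorphismes quasi conformes entre surfaces riemanniennes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 725--730.

\bibitem{HMT1} J.~Hirsch, C.~Mooney and R.~Tione, \emph{On the Lawson--Osserman conjecture}, Invent. Math. (2026). arXiv:2308.04997.

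\bibitem{HMT2} J.~Hirsch, C.~Mooney and R.~Tione, \emph{Regularity for the prescribed vertical mean curvature system in the plane}, preprint (2026). arXiv:2610.01970.

\bibitem{IKO} T.~Iwaniec, L.~V.~Kovalev and J.~Onninen, \emph{Lipschitz regularity for inner-variational equations}, Duke Math. J. \textbf{162} (2013), 643--672. arXiv:1109.0720.

\bibitem{LO} H.~B.~Lawson, Jr. and R.~Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2) \textbf{157} (2003), 715--742.

\bibitem{SZ} L.~Sz\'ekelyhidi, Jr., \emph{The regularity of critical points of polyconvex functionals}, Arch. Ration. Mech. Anal. \textbf{172} (2004), 133--152.

\bibitem{VEK} I.~N.~Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

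\end{thebibliography}

\end{document}
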